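\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Betti}{\mathrm{Betti}}
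\newcommand{\TDStack}{\mathrm{TDStack}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Residues and the Abel--Jacobi map over the twistor-$\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caleca and Hauck that, for an
archimedean local field $E$, the Abel--Jacobi map identifies the Picard
groupoids of $\Pic^1_E$ and $\Div^1_E$. The proof stays in degree one, treats
$\R$ and $\C$ together and constructs the inverse explicitly: once its residues
are subtracted, a line bundle on $\Div^1_E$ gives a local system on
$\R^3\setminus\{0\}$ or $\R^4\setminus\{0\}$, and these spaces are simply
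connected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Deligne's approach to geometric class field theory, rank one local systems
are descended along an Abel--Jacobi map. Fargues \cite{Fargues} carried this out
for the Fargues--Fontaine curve and obtained the reciprocity law for
nonarchimedean local fields. At an archimedean place, the corresponding curve is
the twistor-$\PP^1$, for which Scholze \cite{RealLLC} constructed the stacks
$\Div^1_E$ of degree $1$ divisors and $\Pic^1_E$ of degree $1$ line bundles.

This note gives a new proof of the following theorem of Caleca and Hauck
\cite[Thm.\ 1.1]{CH}.

\begin{thm}[Theorem \ref{thm:main}]
\label{thm:intro}
For $E=\R$ and $E=\C$, the Abel--Jacobi map $\AJ:\Div^1_E\to\Pic^1_E$ induces
an equivalence of anima
\[
  \AJ^*:\Map(\Pic^1_E,*/\G_m^\an)\xrightarrow{\ \cong\ }
  \Map(\Div^1_E,*/\G_m^\an)\;.
\]
In particular, every line bundle on $\Div^1_E$ descends to $\Pic^1_E$.
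\end{thm}

The argument of \cite{CH} follows Deligne and Fargues in passing to divisors of
higher degree. For $E=\C$, it compares $\Div^d$ with the $d$-th symmetric power
of $\Div^1$ over an open substack, extends line bundles across the complement,
and takes a colimit over $d$ to make the fibres of the Abel--Jacobi map
contractible. The case $E=\R$ is approached by descent. A second route to the
classification of line bundles is Scholze's \cite[Thm.\ VII.0.1]{RealLLC}.
There, $\Div^1_E$ is presented as a quotient of $\A^{2,\an}\setminus\{0\}$ by
the Weil group $W_E$, vector bundles are shown to extend across the origin, and
line bundles are matched with characters of $W_E$. These can then be compared
with characters of $E^\times$ by classical reciprocity.

Our observation is that one can descend directly in degree one. The space
underlying the fibre of $\AJ$ is $M=H^0(X_E,\cO(1))\setminus\{0\}$, which is
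$\R^3\setminus\{0\}$ or $\R^4\setminus\{0\}$ and so is already simply connected.
A line bundle on $\Div^1_E$ is an $E^\times$-equivariant line bundle $\cL$ on
$M$. Differentiating the action gives a flat connection on $\cL$ with
logarithmic poles along one or two punctured $E$-lines. As $E^\times$ acts
transitively on each of these, the residues are constants. Subtracting them
removes the poles, and the global horizontal sections of the resulting
connection form a one-dimensional representation of $E^\times$. This
construction is inverse to $\AJ^*$.

Thus we need no symmetric powers, extension theorems, infinite-level maps or
Weil groups. From \cite{RealLLC} we take only the foundational statements listed
in Section \ref{sec:recollections}, and we use no result of \cite{CH}. The tools
have clear precedents. Descent through simply connected fibres is the idea of
Deligne and Fargues, and residues of logarithmic connections are classical
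\cite{Deligne}. Describing bundles on $\Div^1_E$ by such connections
(``$T$-connections'') is due to Scholze \cite[Lecture VII]{RealLLC}; see also
\cite{Zeff}. The compactness argument in Lemma \ref{lem:comparison} is of the
same kind as the one in \cite[Lem.\ 2.10]{CH}.

Section \ref{sec:recollections} fixes the setting. Section \ref{sec:sheaves}
translates line bundles on $\Div^1_E$ and $\Pic^1_E$ into ordinary equivariant
sheaves, and Section \ref{sec:aj} proves the theorem by elementary complex
analysis.

\bigskip

\noindent\textbf{Notation and conventions.}
As in \cite{CH}, condensed objects are light and analytic stacks are taken over
the gaseous complex numbers. We write $R\Gamma(Y,\cF)$ for the complex
$R\!\Hom_{\D(Y)}(\cO,\cF)$, without its condensed structure. We let
$\Sigma=\Hom_\R(E,\C)$, a set with one or two elements, and identify
$\C\otimes_\R E$ with $\C^\Sigma$ by
$\lambda\otimes g\mapsto(\lambda\sigma(g))_\sigma$. Numbered references to
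\cite{RealLLC} follow the numbering used in \cite{CH}.

\section{Recollections from \texorpdfstring{\cite{RealLLC}}{Scholze's notes}}
\label{sec:recollections}

The test objects are the countably presented totally disconnected $\C$-algebras
$A$ of \cite[\S V.2]{RealLLC}. Each comes with a profinite set $S=\Hom(A,\C)$
and a map $A\to\Cont(S,\C)$. Stacks on these algebras for the descendable
topology form the category $\TDStack$, in which we take mapping anima. Its
objects give rise to analytic stacks, compatibly with colimits and finite limits
\cite[\S V.3]{RealLLC}. The basic examples are
\[
  \A^{1,\an}:A\mapsto A(*)\;,\qquad \G_m^\an:A\mapsto A(*)^\times\;,\qquad
  T^\Betti:A\mapsto\Cont(S,T)\;,
\]
where $T$ is a locally compact metrisable space.

\begin{defi}
\label{def:curve}
Let $X_\R=\Proj\R[x_0,x_1,x_2]/(x_0^2+x_1^2+x_2^2)$, with the complex point
$\infty=[1:i:0]$, and let $X_E$ be its base change to $E$. Thus
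$X_\C\cong\PP^1_\C$, and $\cO(1)$ denotes the ample generator of the Picard
group of $X_E$. The family $X_{E,A}$ is the pushout of
\[
  \AnSpec(A\otimes_\R E)\longleftarrow\AnSpec(\Cont(S,\C)\otimes_\R E)
  \xrightarrow{\ \infty\ }X_E\times_{\AnSpec\R}\AnSpec\Cont(S,\R)\;.
\]
The stack $\Pic^1_E$ classifies degree $1$ line bundles on $X_{E,A}$. The stack
$\Div^1_E$ classifies such bundles together with a section that is nonzero at
every point of $S$, and $\AJ$ forgets the section. Finally, $\BC_E(\cO(1))$ is
the stack $A\mapsto\Gamma(X_{E,A},\cO(1))$.
\end{defi}

\begin{prop}
\label{prop:quotients}
The automorphism group of $\cO(1)$ is
$E^{\times,\la}:A\mapsto\Gamma(X_{E,A},\cO)^\times$, and $\AJ$ is the projection
\[
  \Div^1_E\cong(\BC_E(\cO(1))\setminus\{0\})/E^{\times,\la}\longrightarrow
  */E^{\times,\la}\cong\Pic^1_E\;.
\]
\end{prop}
\begin{proof}
See \cite[Thm.\ VI.2.4, Props.\ VI.3.2, VI.4.1, VI.4.3]{RealLLC}.
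\end{proof}

We also use three general facts about the formalism, none of which involves the
twistor-$\PP^1$.

\begin{prop}
\label{prop:general}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Finite projective modules over totally disconnected algebras satisfy
descent. Hence $\Map(Y,*/\G_m^\an)$ is the anima of line bundles on $Y$, that
is, of objects of $\D(Y)$ whose pullback to every test algebra is finite
projective of rank one.
\item The preimage of an open subset $W\subseteq\C^N$ under
$\A^{N,\an}\to(\C^N)^\Betti$ is the complex manifold $W$. The preimage of a
closed polydisc $\Delta$ is $\AnSpec\cO(\Delta)$, where $\cO(\Delta)$ is the
ring of holomorphic functions defined near $\Delta$. If $\Delta$ is a point,
this is a ring of convergent power series, which is local and totally
disconnected.
\item For a compact metrisable space $K$ of finite dimension and an analytic
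stack $Y$, the category $\D(K^\Betti\times Y)$ is naturally the (left-completed)
symmetric monoidal category of $\D(Y)$-valued sheaves on $K$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[Lecture VI]{RealLLC} or the account in \cite{Zeff}. Part (ii)
is the way complex manifolds are realised as analytic stacks in
\cite[Lectures II and V]{RealLLC}. Part (iii) is \cite[Cor.\ II.1.2]{RealLLC}.
\end{proof}

\section{Line bundles as equivariant sheaves}
\label{sec:sheaves}

The stacks in Proposition \ref{prop:quotients} have holomorphic, real-analytic
and Betti directions. The following definition covers all three at once.

\begin{defi}
A \emph{manifold with coordinates} is a manifold $T$ with a continuous map
$p:T\to\C^N$. We associate with it a stack and a sheaf of rings on $T$,
\[
  \wt T\coloneqq T^\Betti\times_{(\C^N)^\Betti}\A^{N,\an}\;,\qquad
  \cO_T\coloneqq p^{-1}\cO_{\C^N}\;,
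\]
where $\cO_{\C^N}$ is the sheaf of holomorphic functions. We use the same
notation for open or closed subsets of $T$. A morphism is a continuous map
$T\to T'$ together with a compatible polynomial map $\C^N\to\C^{N'}$.
\end{defi}

\begin{lem}
\label{lem:comparison}
The anima $\Map(\wt T,*/\G_m^\an)$ is equivalent to the groupoid of invertible
$\cO_T$-modules, naturally in $(T,p)$.
\end{lem}
\begin{proof}
Let $t\in T$. By Proposition \ref{prop:general}(ii), we have
$\wt{\{t\}}=\AnSpec\cO_{T,t}$. We first show that, for $\cF\in\D(\wt T)$,
\begin{equation}
\label{eq:stalk}
  \colim_{U\ni t}R\Gamma(\wt U,\cF)\cong R\Gamma(\AnSpec\cO_{T,t},\cF)\;,
\end{equation}
where $U$ runs over the open neighbourhoods of $t$.

Choose a compact ball $K$ around $t$ and a closed polydisc
$\Delta\supseteq p(K)$, and put $Y=K^\Betti\times\AnSpec\cO(\Delta)$. The unit
of $\D(\AnSpec\cO(\Delta))$ is compact, and $K$ is compact of finite dimension.
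Hence $R\Gamma(Y,-)$ commutes with filtered colimits, by Proposition
\ref{prop:general}(iii). For a closed subset $Z\subseteq K$, the stack $\wt Z$
is the preimage of the graph of $p|_Z$ under $Y\to(K\times\Delta)^\Betti$. It is
therefore cut out by the idempotent algebra $1_Z\in\D(Y)$ pulled back from the
constant sheaf on this graph. Regarding $\cF|_{\wt K}$ as a $1_K$-module, we get
$R\Gamma(\wt Z,\cF)=R\Gamma(Y,\cF\otimes1_Z)$. As $Z$ runs over the closed
neighbourhoods of $t$, we have $\colim_Z1_Z=1_{\{t\}}$, and \eqref{eq:stalk}
follows.

Pullback of holomorphic functions maps $\cO_T$ to the sheaf of complexes
$U\mapsto R\Gamma(\wt U,\cO)$. By \eqref{eq:stalk}, this map is an isomorphism
on stalks, and hence an isomorphism because $T$ is a manifold. So the trivial
line bundle on $\wt U$ has the discrete automorphism group $\cO_T(U)^\times$.

Now let $\cL$ be any line bundle on $\wt T$. It is trivial on
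$\AnSpec\cO_{T,t}$ by Proposition \ref{prop:general}(i), as $\cO_{T,t}$ is a
local ring. By \eqref{eq:stalk}, a generator and its inverse extend to sections
$s$ of $\cL$ and $s'$ of $\cL^{-1}$ over some $\wt U$. The function $ss'$ has
germ $1$ at $t$, so $s$ trivialises $\cL$ after shrinking $U$.

Thus every section of the sheaf of anima $U\mapsto\Map(\wt U,*/\G_m^\an)$ is
locally isomorphic to the trivial one, whose automorphism sheaf is
$\cO_T^\times$. This sheaf of anima is therefore the classifying stack of
$\cO_T^\times$. The identification is natural since pullback of functions is.
\end{proof}

We apply this to
\[
  G\coloneqq E^\times\;,\qquad M\coloneqq H^0(X_E,\cO(1))\setminus\{0\}\;.
\]
Trivialise $\cO(1)$ over $\Spec(\C\otimes_\R E)$, the fibre of $X_E$ over
$\infty$. Restriction to this fibre gives coordinates
$(g_\sigma)_\sigma:G\to\C^\Sigma$ and $(z_\sigma)_\sigma:M\to\C^\Sigma$, with
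\[
  g_\sigma=\sigma(g)\;,\qquad z_\sigma(gm)=g_\sigma z_\sigma(m)\;.
\]
Explicitly, for $E=\R$ we have $M=\R^3\setminus\{0\}$ with the single coordinate
$(a,b,c)\mapsto a+ib$. For $E=\C$ we have $M=\C^2\setminus\{0\}$ with
coordinates $(a,b)\mapsto(a,\bar b)$. In both cases:
\begin{enumerate}[label=(M\arabic*)]
\item $M$ is connected and simply connected;
\item $M\to\C^\Sigma$ is the restriction of a surjective $\R$-linear map;
\item each $H_\sigma\coloneqq\{z_\sigma=0\}\subseteq M$ is a punctured $E$-line,
so $G$ acts transitively on it.
\end{enumerate}

By (M2), and because $E$ is a real form of $\C^\Sigma$, sections of
$\cO_{G^k\times M}$ and $\cO_{G^k}$ are determined by their values, so we treat
them as functions. Thus $\cO_G$ consists of the complex-valued real-analytic
functions, and $\cO_M$ of the functions that are locally holomorphic functions
of the $z_\sigma$.

Let $\mu,\mathrm{pr}:G\times M\to M$ be the action and the projection. An
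\emph{equivariant line bundle} on $M$ is an invertible $\cO_M$-module $\cL$ with
an isomorphism $\mu^*\cL\cong\mathrm{pr}^*\cL$ satisfying the cocycle condition.
Equivalently, it is given by additive maps $g^*:\cL(U)\to\cL(g^{-1}U)$ for
$g\in G$, compatible with restriction, such that
\begin{equation}
\label{eq:action}
  g^*(fs)=(f\circ g)\,g^*s\;,\qquad 1^*=\mathrm{id}\;,\qquad
  g^*h^*=(gh)^*=h^*g^*\;,
\end{equation}
and such that, in local trivialisations, $(g,m)\mapsto(g^*s)(m)$ is a section of
$\cO_{G\times M}$.

\begin{cor}
\label{cor:translation}
The map $\AJ^*$ of Theorem \ref{thm:intro} identifies with the functor of
groupoids
\[
  \left\{\begin{array}{c}\text{one-dimensional real-analytic}\\
  \text{representations $(V,\chi)$ of $G$}\end{array}\right\}
  \longrightarrow
  \left\{\begin{array}{c}\text{equivariant line}\\
  \text{bundles on $M$}\end{array}\right\}
\]
sending $(V,\chi)$ to $V\otimes_\C\cO_M$ with
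$g^*(v\otimes f)=\chi(g)v\otimes(f\circ g)$.
\end{cor}
\begin{proof}
The pushout in Definition \ref{def:curve} gives, for $n=0,1$,
\[
  \Gamma(X_{E,A},\cO(n))=
  \Cont(S,H^0(X_E,\cO(n)))\times_{\Cont(S,\C^\Sigma)}A(*)^\Sigma\;,
\]
compatibly with multiplication (compare \cite[Prop.\ 4.3]{CH}). Hence
$E^{\times,\la}=\wt G$ and $\BC_E(\cO(1))\setminus\{0\}=\wt M$. By Proposition
\ref{prop:quotients}, $\AJ$ is the colimit of the map of simplicial stacks
obtained by applying $T\mapsto\wt T$ to the projection
$G^\bullet\times M\to G^\bullet$. Now $\Map(-,*/\G_m^\an)$ takes colimits to
limits, and we apply Lemma \ref{lem:comparison} termwise. The two limits are the
groupoids of equivariant invertible modules on $M$ and on a point.
\end{proof}

\section{The Abel--Jacobi map}
\label{sec:aj}

We can now prove the main result.

\begin{thm}
\label{thm:main}
The map
$\AJ^*:\Map(\Pic^1_E,*/\G_m^\an)\to\Map(\Div^1_E,*/\G_m^\an)$
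is an equivalence.
\end{thm}

Let $\cL$ be an equivariant line bundle on $M$. For $\sigma\in\Sigma$, define a
$\C$-linear endomorphism of the sheaf $\cL$ by
\[
  \theta_\sigma s\coloneqq
  \left.\frac{\partial}{\partial g_\sigma}\right|_{g=1}g^*s\;.
\]
For $E=\C$, the derivatives here are $\partial/\partial g$ and
$\partial/\partial\bar g$. Write $\partial_\sigma=\partial/\partial z_\sigma$.
Differentiating \eqref{eq:action} gives
\begin{equation}
\label{eq:theta}
  \theta_\sigma(fs)=(z_\sigma\partial_\sigma f)s+f\theta_\sigma s\;,\qquad
  \theta_\sigma g^*=g^*\theta_\sigma\;,\qquad
  \theta_\sigma\theta_\tau=\theta_\tau\theta_\sigma\;.
\end{equation}
We first attach a residue to each $\theta_\sigma$.

\begin{lem}
\label{lem:residue}
There is a unique $\alpha_\sigma\in\C$ such that
$(\theta_\sigma-\alpha_\sigma)\cL\subseteq z_\sigma\cL$.
\end{lem}
\begin{proof}
For a local generator $e$ of $\cL$, write $\theta_\sigma e=h_\sigma e$.
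Replacing $e$ by $fe$ adds $z_\sigma\partial_\sigma f/f$ to $h_\sigma$. So the
restrictions $h_\sigma|_{H_\sigma}$ do not depend on $e$, and they glue to a
function on $H_\sigma$. This function is $G$-invariant, because $g^*e$ is again
a local generator and $\theta_\sigma(g^*e)=(h_\sigma\circ g)\,g^*e$. By (M3), it
is a constant $\alpha_\sigma$, and no other constant can have the stated
property. Since $h_\sigma-\alpha_\sigma$ vanishes on $H_\sigma$, (M2) shows that
it is divisible by $z_\sigma$. The inclusion now follows from the first formula
in \eqref{eq:theta}.
\end{proof}

\begin{lem}
\label{lem:sections}
The vector space
\[
  V(\cL)\coloneqq\{s\in\cL(M):\theta_\sigma s=\alpha_\sigma s
  \text{ for all }\sigma\in\Sigma\}
\]
is one-dimensional, and $V(\cL)\otimes_\C\cO_M\to\cL$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\Lambda\subseteq\cL$ be the sheaf of local solutions of the same equations.
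Choose a local generator $e$ and write $\theta_\sigma e=h_\sigma e$ as before.
By Lemma \ref{lem:residue}, the form
\[
  \omega=\sum_{\sigma\in\Sigma}(h_\sigma-\alpha_\sigma)\,
  \frac{dz_\sigma}{z_\sigma}
\]
is holomorphic. It is closed, because
$\theta_\sigma\theta_\tau e=\theta_\tau\theta_\sigma e$ says that
$z_\sigma\partial_\sigma h_\tau=z_\tau\partial_\tau h_\sigma$. So locally
$\omega=du$ for a section $u$ of $\cO_M$. Then $e'=\exp(-u)e$ is a generator of
$\cL$, and
\[
  \theta_\sigma e'=(h_\sigma-z_\sigma\partial_\sigma u)e'=\alpha_\sigma e'\;.
\]
A section $fe'$ lies in $\Lambda$ if and only if $z_\sigma\partial_\sigma f=0$
for all $\sigma$, that is, if and only if $f$ is locally constant. Hence
$\Lambda$ is a local system of rank one with
$\Lambda\otimes_\C\cO_M\cong\cL$. By (M1), it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\cL\mapsto V(\cL)$ is inverse to the functor of Corollary
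\ref{cor:translation}. Each $g^*$ commutes with the $\theta_\sigma$, so it acts
on the line $V(\cL)$ by a scalar $\chi(g)$. By \eqref{eq:action}, $\chi$ is a
character. It is real-analytic: a nonzero $s\in V(\cL)$ trivialises $\cL$, and
$\chi(g)$ is the value of $g^*s/s$ at any fixed point of $M$. The pair
$(V(\cL),\chi)$ is functorial in $\cL$, and Lemma \ref{lem:sections} gives a
natural equivariant isomorphism $\AJ^*(V(\cL),\chi)\cong\cL$.

Conversely, let $\cL=\AJ^*(V,\chi)$. Then $\theta_\sigma$ acts on
$V\subseteq\cL(M)$ by the scalar $(\partial\chi/\partial g_\sigma)(1)$, which
must therefore be $\alpha_\sigma$. So $V\subseteq V(\cL)$. Both spaces are
one-dimensional, so this is a natural isomorphism of representations.
\end{proof}

\begin{rem}
The proof also bypasses two assertions in the proof of \cite[Thm.\ 5.2]{CH} that
do not hold as stated. The first is an isomorphism
$\Pic^1_\R\cong\Pic^1_\C/(\Z/2)$, used to reduce to $E=\C$. Here the
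automorphism group of a point is $\R^\times$ on the left, but contains
$\C^\times$ on the right. The second is that a point of
$\BC_\C(\cO(1))\setminus\{0\}$ defines a section of $\AJ$. A section would give
a fixed point of $G$ on $M$, whereas this action is free. By Theorem
\ref{thm:main}, the statement of the theorem is unaffected.
\end{rem}

\end{document}
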